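# Depth doubles the approximation exponent for classifiers with Barron boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caragea, Petersen and Voigtlaender approximated indicators of sets with Barron boundary by ReLU networks of size $N$ with error $N^{-\alpha/2}$. Under the same hypotheses, and still with polynomial dependence on the dimension, we obtain $N^{-\alpha}$ up to logarithms by using deep networks. The reason is that every shallow network with $n$ neurons can be compressed to a deep one with about $\sqrt n$ weights. We determine the optimal trade-off between size and depth up to logarithms. For Fourier–Barron boundaries in dimension $d\ge6$, we also determine the bounded-depth approximation rate and the minimax learning rate up to constant factors.

## 1. Setting and results

A network is a feedforward network with activation $\varrho(t)=\max(t,0)$ and affine output. Its *depth* is the number of hidden layers. Its *weights* are the nonzero matrix and bias entries. Let $\mathcal N(W,L)$ be the set of functions computed with at most $W$ weights and depth at most $L$. These need at most $W$ neurons, and $L=W$ means unrestricted depth. The letters $C,c$ denote positive absolute constants unless a dependence is indicated.

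Let $d\ge2$, $k=d-1$ and $B,\rho\ge1$. The paper [CPV] considers two classes of functions $f$ on a rectangle $X\subset[-\rho,\rho]^k$.

* **(A) Barron approximation class.** For every $n$, some shallow network with $n$ neurons approximates $f$ uniformly within $B\sqrt{k/n}$. Its parameters are bounded by $\sqrt B(5+\kappa_X)$, where the geometric constant satisfies $0\le\kappa_X\le k\rho+2/(\text{shortest side of }X)$.
* **(F) Fourier–Barron class.** Here $f(x)=c_0+\int(e^{i\xi\cdot x}-e^{i\xi\cdot x_0})F(\xi)\,d\xi$, with $x_0\in X$, $|c_0|\le B$ and $\int\sup_{x\in X}|\xi\cdot(x-x_0)|\,|F(\xi)|\,d\xi\le B$.

Write $x^{(i)}$ for $x$ with its $i$th coordinate deleted. A set $\Omega$ belongs to $\mathcal C_A$, respectively $\mathcal C_F$, if it is covered by at most $M$ rectangles in $[-\rho,\rho]^d$ with disjoint interiors, on each of which
$$1_\Omega(x)=1_{\theta x_i\le f(x^{(i)})}$$
for some $i$, some $\theta=\pm1$ and some $f$ of class (A), respectively (F). Put
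$$\beta=\tfrac12\ \text{ for }\mathcal C_A,\qquad \beta=\tfrac12+\tfrac1{d-1}\ \text{ for }\mathcal C_F .$$

A *tube of width $\varepsilon$* is a set $\{|x_i-g(x^{(i)})|\le\varepsilon\}$ with $g$ measurable. Fix $0<\alpha\le1$ and $A\ge2$. A finite measure is *tube compatible* if every tube of width $\varepsilon\le1$ has measure at most $A\varepsilon^\alpha$. One example is $d\mu_\alpha=\alpha x_d^{\alpha-1}dx$ on $[0,1]^d$. Define
$$E(W,L)=\sup_\Omega\ \inf_{\Phi\in\mathcal N(W,L)}\ \sup_{\mu\text{ tube compatible}}\mu\{\Phi\ne1_\Omega\}.$$

Finally, for $s>0$ let $\mathcal F^s$ be the set of real functions $\int e^{2\pi i\xi\cdot x}d\nu(\xi)$ on $[0,1]^k$ with $\int(1+|\xi|_\infty)^s\,d|\nu|\le1$.

### Previous results

The main theorem of [CPV] (Theorems 1.1 and 3.7) gives error $6AMB^\alpha d^{3/2}N^{-\alpha/2}$ on $\mathcal C_A$, with depth three, $O(M(N+d))$ neurons and $O(d^2MN)$ weights. The same rate follows on $\mathcal C_F$. For $\alpha=1$, they exclude exponents above $\frac12+\frac1k$ if the weights are quantized, or if the depth is bounded and the weights grow polynomially.

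Ma and Yang [MY] recently approximated the spectral Barron ball of order $s$ with uniform error $W^{-1/2-s/k}(\log W)^{3/2+2s/k}$ at depth $O(\log^2W)$. Combined with the reduction in [CPV], this gives $W^{-\alpha\beta}$ on $\mathcal C_F$ up to logarithms. They ask whether very deep networks give the "super approximation" rates known for Hölder and Sobolev classes [Y, S1]. At bounded depth, the exponents for (F) that I know of come from shallow networks and do not exceed $\frac12+\frac1{2k}$ [Mk, SX].

For learning from $m$ noiseless samples with $\alpha=1$, [CPV] obtained the exponent $1/4$. Petersen and Voigtlaender [PV] identified the minimax exponent $(d+1)/(3d-1)$ for a single graph under the uniform law, up to logarithms. Their network estimators approach the exponent $1/3$. Under a margin condition with exponent $\gamma\ge1$, García and Petersen proved the upper bound $m^{-\gamma/(\gamma+2)}\log m$ [GP1] and the lower bound $m^{-\gamma\beta/(1+\gamma\beta)}$ [GP2].

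### New results

**Theorem 1 (compression).** Let $\psi\in\{\varrho,\cos\}$ and
$$g(x)=a_0+\sum_{i=1}^n a_i\psi(w_i\cdot x+b_i),$$
with all parameters bounded by $K\ge1$. Let $0<\varepsilon\le\frac14$ and $1\le\ell\le\sqrt n$. Then some network with depth $\tilde O(\ell)$, with $\tilde O(n/\ell)$ weights, and with parameters bounded by $2$ approximates $g$ within $\varepsilon$ on $[0,1]^k$. Here $\tilde O$ hides a factor $C(k+\log(nK/\varepsilon))^C$.

Call $\Phi:\mathbb R^d\to[0,1]$ *$\varepsilon$-accurate* for $\Omega$ if $\{\Phi\neq1_\Omega\}$ is covered by $(2d+1)M$ tubes of width $\varepsilon$. Then
$$\mu\{\Phi\ne1_\Omega\}\le(2d+1)AM\varepsilon^\alpha$$
for all tube compatible $\mu$ simultaneously.

**Theorem 2 (main theorem).** Let $0<\varepsilon\le\frac14$ and $n=(B/\varepsilon)^{1/\beta}$. Let $\tilde O$ hide a factor $C(d+\log(BM\rho/\varepsilon))^C$.

(a) For $\Omega$ in $\mathcal C_A$ or $\mathcal C_F$ and $1\le\ell\le\sqrt n$, there is an $\varepsilon$-accurate network with depth $\tilde O(\ell)$, with $\tilde O(Mn/\ell)$ weights, and with parameters bounded by $2$.

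(b) For $\Omega\in\mathcal C_F$ and $d\ge6$, there is an $\varepsilon$-accurate network of depth five with at most $Cd^CMn/\log n$ weights. There is also one of depth three with $\tilde O\big(M(B/\varepsilon)^{(2d+2)/(d+4)}\big)$ neurons. Both have parameters bounded by $(dB\rho/\varepsilon)^C$.

**Theorem 3 (lower bound).** Let $d\ge3$ for $\mathcal C_A$, or $d\ge2$ for $\mathcal C_F$. For $W\ge2$ and $1\le L\le W$, the class contains a set $\Omega$ such that every $\Phi\in\mathcal N(W,L)$, with arbitrary real parameters, satisfies
$$\mu_\alpha\{1_{\Phi>1/2}\ne1_\Omega\}\ge c_d\,(WL\log W)^{-\alpha\beta}.$$

**Corollary 4.** Fix all parameters except $W$ and $L\le W$, and let $W\to\infty$.

1. We have $E(W,L)=(WL)^{-\alpha\beta}(\log W)^{O(1)}$. This holds on $\mathcal C_A$ for $d\ge3$, $L\ge3$. It holds on $\mathcal C_F$ for $d\ge6$, $L\ge5$, and for all $d\ge2$ if $L\ge(\log W)^C$.
2. On $\mathcal C_F$ with $d\ge6$ and fixed $L\ge5$, we have $E(W,L)\asymp(W\log W)^{-\alpha\beta}$.
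3. For $L\ge(\log W)^C$, the worst-case uniform error of $\mathcal N(W,L)$ on $\mathcal F^s$ is $(WL)^{-1/2-s/k}(\log W)^{O(1)}$.

At unrestricted depth, the optimal exponents are therefore $\alpha$ on $\mathcal C_A$ and $\alpha(1+\frac2{d-1})$ on $\mathcal C_F$. Both are twice the best previous ones. Part 3 answers the question of Ma and Yang affirmatively in terms of the number of weights. Even at the depth three used in [CPV], Theorem 2(b) raises the exponent in the number of neurons to $\alpha(\frac12+\frac3{2d+2})$.

**Theorem 5 (learning).** Let $d\ge6$ and $\Omega\in\mathcal C_F$. Draw $m$ independent points from a tube compatible probability measure $\mu$ and label them by $1_\Omega$. For a suitable $W=W(m,d,\alpha,B,M)$, any empirical risk minimizer $\hat h$ for the 0–1 loss over $\{1_{\Phi>1/2}:\Phi\in\mathcal N(W,5)\}$ satisfies
$$\mathbb E\,\mu\{\hat h\ne1_\Omega\}\le(dABM)^C\,m^{-\alpha\beta/(1+\alpha\beta)}.$$
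For $\mu=\mu_\alpha$, every estimator has worst-case risk at least $c_d\,m^{-\alpha\beta/(1+\alpha\beta)}$.

The networks in Theorem 2(a) use high-precision weights, which is unavoidable by [CPV, Theorem 4.3]. I have not optimized the powers of $d$ or of the logarithms, and I do not claim that the depth-three exponent is sharp.

## 2. Compressing a shallow network

We pack $\ell$ neurons into one integer by the Chinese remainder theorem, so that one multiplication acts on all of them. The same device is used for batching in homomorphic encryption [SV]. Unpacking costs about $\ell$ layers. However, all $n/\ell$ packs use the same moduli, so we can add them first and unpack only once.

Fix $D$. A *$(q,T)$-program* is a function $h:\{0,1\}^D\to\mathbb Z$ of the form
$$h(z)=[\mathbf M_T(z_T)\cdots\mathbf M_1(z_1)]_{11},$$
where $\mathbf M_t(0),\mathbf M_t(1)\in\mathbb Z^{q\times q}$ and indices of $z$ are read modulo $D$. Constant integer matrices can be absorbed into neighbouring factors. Put $\tau(u)=\operatorname{dist}(u,\mathbb Z)$.

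**Lemma 6.** Let $h_1,\dots,h_n$ be $(q,T)$-programs bounded in absolute value by $H\ge1$, and let $\ell\le n$ be a positive integer. Some network computes $S=\sum_i h_i$ within $\frac14$ on $\{0,1\}^D$. It has depth $L=O(T\ell\log(2qnH))$, has $O(q^2Tn/\ell+DT+L)$ weights, and has parameters of size $O(nH)$.

*Proof.* Add zero programs if necessary and index the programs as $h_{a,r}$, with $a\le\lceil n/\ell\rceil$ and $r\le\ell$. Put $V=4nH$. Let $p_1,\dots,p_\ell$ be the first $\ell$ primes above $V^2$, and let $P$ be their product. Chebyshev's bound gives $\log P=O(\ell\log V)$.

*Packing.* For each $a$, $t$ and $v\in\{0,1\}$, choose a matrix $\widetilde{\mathbf M}_{a,t}(v)$ with entries in $\{0,\dots,P-1\}$ which is congruent modulo $p_r$ to the corresponding matrix of $h_{a,r}$, for every $r$. Set
$$Y(z)=\sum_a[\widetilde{\mathbf M}_{a,T}(z_T)\cdots\widetilde{\mathbf M}_{a,1}(z_1)]_{11}.$$
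Then $Y\equiv S_r:=\sum_ah_{a,r}\pmod{p_r}$ for every $r$.

The matrices $\mathbf N_v=\widetilde{\mathbf M}_{a,t}(v)/(qP)$ map $[0,1]^q$ into itself. For $y\in[0,1]^q$ and $v\in\{0,1\}$ we have, coordinatewise,
$$\mathbf N_vy=\varrho(\mathbf N_0y-v)+\varrho(\mathbf N_1y-1+v).$$
Run these products in parallel over $a$, carrying $z$ along. This computes $Y/(qP)^T\in[0,n]$ exactly, with $T$ layers and $O(q^2Tn/\ell+DT)$ weights.

*Unpacking.* Put $\vartheta_r=\lfloor p_r/V\rfloor/p_r$ and $\vartheta=\sum_r\vartheta_r\le1$. Since $p_r\vartheta_r$ is an integer,
$$\vartheta Y\equiv\sum_r\vartheta_rS_r\pmod 1 .$$
Since $|\vartheta_r-1/V|\le V^{-2}$ and $\sum_r|S_r|\le V/4$, the right side differs from $S/V$ by at most $1/(4V)$. Now $|S/V|\le\frac14$, and $\tau$ is 1-Lipschitz and equals the identity on $[0,\frac12]$. Hence
$$\big|V\tau(\vartheta Y+\tfrac14)-\tfrac V4-S\big|\le\tfrac14 .$$

Let $J$ be the least integer with $2^J\ge(n+1)(qP)^T$. Then $u=2^{-J}(\vartheta Y+\frac14)\in[0,1]$ is an affine function of $Y/(qP)^T$ with coefficients at most one. The tent map $2\varrho(u)-4\varrho(u-\frac12)$ equals $2\tau(u)$ on $[0,1]$. Its $(J+1)$-fold iterate is $2\tau(2^Ju)$, as in [T]. So unpacking costs $O(J)$ layers and weights. ∎

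**Lemma 7.** If $c_0,\dots,c_D$ are integers with $\sum|c_j|<2^r$, then $\pm\varrho(c_0+\sum_jc_jz_j)$ is a $(2D+3,(r+2)D)$-program.

*Proof.* Let $y=c_0+\sum c_jz_j$, and let $c_j'\in[0,2^{r+1})$ be the residue of $c_j$ modulo $2^{r+1}$. Then $y\ge0$ exactly when binary digit $r$ of $c_0'+\sum c_j'z_j$ is zero.

Compute this digit by column addition, using a counter that starts at zero. For $u=0,\dots,r$, do the following:

* Add digit $u$ of $c_0'$.
* Read $z_1,\dots,z_D$, adding $z_j$ times digit $u$ of $c_j'$.
* If $u<r$, halve the counter and round down.

The counter stays in $\{0,\dots,2D+2\}$, and its final parity is the required digit. If the value $v$ is represented by the basis vector $e_{v+1}$, each step is multiplication by a 0–1 matrix.

Next apply the constant matrix sending even values to $e_1+c_0e_2$ and odd values to $0$. In one more pass, apply the maps $e_1\mapsto e_1+c_jz_je_2$, $e_2\mapsto e_2$. The second coordinate is now $y1_{y\ge0}$. Move it to the first coordinate with the desired sign. ∎

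**Rescaling.** Suppose the parameters of layer $j$ of a network are bounded by $K_j\ge1$. Divide its matrix by $K_j$ and its biases by $K_1\cdots K_j$. This divides the output by $\prod K_j$. Layers of width two that multiply by at most $2$ restore it. Thus all parameters can be made at most $2$, at the cost of $O(1+\sum\log K_j)$ further layers and weights.

*Proof of Theorem 1.* Let $b=\lceil C(k+\log(nK/\varepsilon))\rceil$ with $C$ large, and let $D=kb$. For $z=(z_{i,r})\in\{0,1\}^D$ put $\tilde x_i(z)=2\sum_{r=1}^b2^{-r}z_{i,r}$. We first approximate $z\mapsto g(\tilde x(z))$.

If $\psi=\varrho$, each term is $\pm\varrho(c_0+\sum c_jz_j)$ with $|c_j|\le K^2$. Round the $c_j$ to multiples of $2^{-b}$. The error is at most $(D+1)2^{-b}$, and by Lemma 7 the result is $2^{-b}$ times a program.

If $\psi=\cos$, each term is $a_i$ times the $(1,1)$ entry of a product of $D$ plane rotations, the $j$th depending only on $z_j$. Round $a_i$ and the matrix entries to multiples of $2^{-b}$. The error is $O(KD2^{-b})$, and the result is $2^{-b(D+1)}$ times a $(2,D)$-program.

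In both cases $q$, $T$ and $\log H$ are $\tilde O(1)$ and can be taken the same for all terms. Lemma 6, applied with $\lceil\ell\rceil$, gives a network $\Psi$ with $|\Psi(z)-g(\tilde x(z))|\le\varepsilon/2$. It has depth $\tilde O(\ell)$ and $\tilde O(n/\ell+\ell)=\tilde O(n/\ell)$ weights.

It remains to extract the digits, for which we use a median argument as in [S1]. Put $\operatorname{clip}(u)=\varrho(u)-\varrho(u-1)$ and $\delta=2^{-b}/(4k+2)$. The recursion
$$z\leftarrow\operatorname{clip}((t-\tfrac12)/\delta),\qquad t\leftarrow2t-z$$
gives the first $b$ binary digits of any $t\in[0,1)$ at distance at least $\delta$ from $2^{-b}\mathbb Z$. For each $j=0,\dots,2k$, apply it to the numbers $x_i/2+2j\delta$, $i\le k$, and feed the results to a copy of $\Psi$.

Each coordinate violates the distance condition for at most one $j$. So at least $k+1$ copies receive digits with $|\tilde x-x|_\infty\le2^{1-b}$. Since $g$ is $nkK^2$-Lipschitz, their outputs are within $\varepsilon$ of $g(x)$. Hence so is the median of all $2k+1$ outputs. A sorting network computes this median exactly with $O(k)$ layers and $O(k^2)$ weights.

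All parameters are at most $2^{\tilde O(1)}$, so rescaling costs $\tilde O(\ell)$ layers and weights. ∎

## 3. Fourier–Barron functions

In Sections 3 and 4, $\lesssim$ hides a factor $C_sk^{C_s}$. Put $e(t)=e^{2\pi it}$ and $\phi(t)=\operatorname{Re}e(t-\frac18)$. For $R\in\{4,16,64,\dots\}$, let $\mathcal T_R$ consist of the functions
$$\sum_{\nu\in\mathbb Z^k\cap[-R/2,R/2)^k}r_\nu\,\phi(\nu\cdot y),\qquad r_\nu\in\mathbb R,\quad\sum|r_\nu|\le1 .$$
The next lemma is a periodization as in [SX], arranged to lose only a polynomial factor in $k$.

**Lemma 8.** (i) After $X$ is mapped affinely onto $[0,1]^k$, a function of class (F) lies in $CB\mathcal F^1$.

(ii) Every $f\in\mathcal F^s$ can be written as $f(x)=C_sk^s\sum_RR^{-s}g_R(x/4k)$ with $g_R\in\mathcal T_R$.

*Proof.* Fix $\chi\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$.

(i) Condition (F) is affine invariant, and on the cube $\sup_x|\xi\cdot(x-x_0)|\ge|\xi|_1/2$. It therefore suffices to represent $e^{i\xi\cdot(x-x_0)}-1$ by a measure of weighted mass $O(r)$, where $r=|\xi|_1$. For $r\ge1$ this is clear. For $0<r<1$ the function equals $r\,h(\xi\cdot(x-x_0)/r)$, where $h(u)=\chi(u)(e^{iru}-1)/r$. Each derivative of $h$ is bounded uniformly in $r$, so $\int(1+|v|)|\hat h(v)|\,dv\le C$. Fourier inversion gives the representation.

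(ii) Put $T=4k$. For $\theta\in[0,1)$, let $h_\theta(u)=T\chi(u)(e(\theta u/T)-1)$. Each of its derivatives is bounded uniformly in $\theta$ and $T$. For $|y|\le1/T$ we have $e(\theta y)=1+T^{-1}h_\theta(Ty)$. The last term is supported in $(-\frac12,\frac12)$ and has Fourier coefficients $T^{-2}\hat h_\theta(j/T)$. Thus, for $|y|\le1/T$,
$$e(\theta y)=\sum_{j\in\mathbb Z}a_j(\theta)e(jy),\qquad\sum_j|a_j(\theta)|(1+|j|/T)^s\le1+C_s/T .$$

Write $T\xi=\nu+\theta$ with $\nu\in\mathbb Z^k$ and $\theta\in[0,1)^k$. Apply this expansion in each coordinate of $y=x/T$, and integrate over $\xi$. We have $(1+C_s/T)^k\le e^{C_s}$ and
$$1+|\nu+j|_\infty\le2T(1+|\xi|_\infty)\prod_i(1+|j_i|/T).$$
Hence $f(x)=\sum c_\nu e(\nu\cdot y)$ with $\sum|c_\nu|(1+|\nu|_\infty)^s\le C_sk^s$.

Take real parts, and use that $\cos2\pi t$ and $\sin2\pi t$ equal $(\phi(t)\pm\phi(-t))/\sqrt2$. Finally, group the frequencies according to $R/4\le2|\nu|_\infty+1<R$. ∎

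For $m>0$ write
$$h=\min(m,R^k),\qquad\Lambda=1+|\log(R^k/m)| .$$
We use Spencer's theorem [Sp]: for any $t$ vectors in $[-1,1]^P$, some choice of signs makes the maximum norm of their signed sum at most $C\sqrt{t\log(2+P/t)}$. The rounding scheme below is from [LSV]. Related logarithm-free trigonometric approximation goes back to [DT].

**Lemma 9.** For $g\in\mathcal T_R$ and $m>0$, there are integers $z_\nu$, indexed by the same frequency box, with $\sum|z_\nu|\le m$ and
$$\sup_y\Big|g(y)-\frac1m\sum z_\nu\phi(\nu\cdot y)\Big|\lesssim\frac{\sqrt{h\Lambda}}m .$$
In particular, at most $h$ of the $z_\nu$ are nonzero.

*Proof.* By Bernstein's inequality, the supremum of a trigonometric polynomial with these frequencies is at most twice its maximum modulus on the grid of spacing $1/(4kR)$. This grid has $P=(4kR)^k$ points.

Keep the signs of the $r_\nu$ and the integer parts of $m|r_\nu|$. The fractional parts have sum at most $h$. Round them down to multiples of $2^{-J}$, with $J$ so large that the total change is at most $\sqrt h$.

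For $j=J,\dots,1$, consider the entries that are odd multiples of $2^{-j}$. There are at most $2^jh$ of them. Change each by $\pm2^{-j}$, using Spencer's signs for the grid values of $\operatorname{sgn}(r_\nu)\phi(\nu\cdot y)$. Reverse all signs if necessary, so that the sum of the entries does not increase.

At the end all entries are integers. Since $t\log(2+P/t)$ increases in $t$, these steps change $mg$ on the grid by at most
$$C\sum_{j\ge1}2^{-j}\sqrt{2^jh\log(2+P/h)}\lesssim\sqrt{h\Lambda}.\qquad∎$$

Given $0<\varepsilon\le\frac14$, choose
$$n=\varepsilon^{-1/(1/2+s/k)},\qquad R_0=n^{1/k},\qquad m_R=n(R_0/R)^s .$$
Then $h_R=n\min\{(R/R_0)^k,(R_0/R)^s\}$ and $\Lambda_R=1+(k+s)|\log(R/R_0)|$. Also $R^{-s}/m_R=\varepsilon/\sqrt n$. Geometric decay on both sides of $R_0$ gives
$$\sum_Rh_R\Lambda_R\lesssim n,\qquad\sum_RR^{-s}\frac{\sqrt{h_R\Lambda_R}}{m_R}\lesssim\varepsilon.\tag{1}$$

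Discarding the terms with $R>\varepsilon^{-1/s}$ in Lemma 8 costs $\lesssim\varepsilon$. Apply Lemma 9 to the remaining terms, and replace $\varepsilon$ by $\varepsilon/(C_sk^{C_s})$. This proves the following.

**Proposition 10.** Every $f\in\mathcal F^s$ is uniformly within $\varepsilon$ of a sum of $\lesssim\varepsilon^{-1/(1/2+s/k)}$ terms $a\cos(w\cdot x+b)$ with parameters $\lesssim\varepsilon^{-1/s}$.

## 4. Bounded depth

A *circuit* has four layers, consisting of ReLU, affine, affine and ReLU units in that order, followed by an affine output. Writing $u=\varrho(u)-\varrho(-u)$ turns it into a network of depth four with at most four times as many weights. Multiplying out the affine layers instead gives a network of depth two whose neurons are the ReLU units. Errors in this section are uniform on $[0,1]^k$.

We save a logarithm in the number of weights by a variant of Lupanov's matrix decomposition [L]. Let $|u|_0$ count the nonzero entries of $u$.

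**Lemma 11.** Let $a=R^{k/2}$ and $t>0$. An integer $a\times a$ matrix $Z$ with $\sum|Z_{ij}|\le m$ can be written as $\sum_pu_pv_p^{\mathsf T}$, with nonzero integer vectors satisfying
$$\sum_p|u_p|_1|v_p|_1\le m,\qquad\sum_p|u_p|_0\le ae^t,\qquad\sum_p|v_p|_0\le a+20h\Lambda/t .$$

*Proof.* Let $j=\lfloor t/(5\Lambda)\rfloor$. If $j=0$, take the nonzero rows as the $v_p$ and unit vectors as the $u_p$. This works because $Z$ has at most $h$ nonzero entries.

Otherwise put $b=\lceil jR^k/h\rceil$ and $w=\lceil jm/h\rceil$. One of these equals $j$, and the other lies between $j$ and $je^\Lambda$. Partition the row indices into $\lceil a/b\rceil$ intervals of length at most $b$. If the restriction of a column to an interval has $\ell^1$ norm $x$, split it without cancellation into $\lceil x/w\rceil$ integer pieces of norm at most $w$. The total number of pieces is at most
$$m/w+a\lceil a/b\rceil\le2h/j+a\le a+20h\Lambda/t .$$

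Let the $u_p$ be the distinct pieces, and let $v_p$ record how often $u_p$ occurs in each column. This gives the first and third bounds. Each piece has at most $j$ nonzero entries, and an interval supports at most $2^j\binom{b+w}{j}$ different pieces. Hence
$$\sum_p|u_p|_0\le aj2^j\binom{b+w}j\le a(8e^{1+\Lambda})^j\le ae^{5\Lambda j}\le ae^t.\qquad∎$$

**Lemma 12 (low frequencies).** Let $g\in\mathcal T_R$, $m,t>0$ and $0<\eta\le1$. Put $N=R^{k/2}(R+e^t)\eta^{-1/2}$. Some circuit approximates $g$ with error $\lesssim\sqrt{h\Lambda}/m+\eta$, using $\lesssim N$ ReLU units and $\lesssim N+h\Lambda/t$ weights.

*Proof.* Each frequency is uniquely $\nu'+\nu''$, with
$$\nu'\in\sqrt R\,\{-\sqrt R/2,\dots,\sqrt R/2-1\}^k,\qquad\nu''\in\{0,\dots,\sqrt R-1\}^k .$$
Apply Lemma 11 to the matrix $(z_{\nu'+\nu''})$ from Lemma 9. The approximant of that lemma becomes $\sum_p\lambda_p\operatorname{Re}(U_pV_p)$, where $\lambda_p=|u_p|_1|v_p|_1/m$ has sum at most one and
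$$U_p=\sum_{\nu'}\frac{u_p(\nu')}{|u_p|_1}e(\nu'\cdot y-\tfrac18),\qquad V_p=\sum_{\nu''}\frac{v_p(\nu'')}{|v_p|_1}e(\nu''\cdot y).$$

Layers 1 and 2 compute the real and imaginary parts of these $2R^{k/2}$ exponentials within $O(\eta)$, by piecewise linear interpolation in the phase. Each needs $O(kR\eta^{-1/2})$ ReLU units and has values in $[-1,1]$.

Layer 3 forms the resulting approximations to the real and imaginary parts of all $U_p$ and $V_p$. This takes $2\sum_p(|u_p|_0+|v_p|_0)$ weights.

Layer 4 approximates the products through $4xy=(x+y)^2-(x-y)^2$, interpolating the square on $[-2,2]$. It uses $O(\eta^{-1/2})$ units and weights for each of the at most $R^{k/2}e^t$ indices $p$. All the linear combinations have $\ell^1$ norm at most one, so the additional error is $O(\eta)$. ∎

The next lemma samples triangle waves, in the spirit of [BN]. Their phases are assembled from a small shared collection of univariate functions.

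**Lemma 13 (high frequencies).** For $g\in\mathcal T_R$ and $0<\eta\le1$, some circuit approximates $g$ with error $O(\eta)$, using $\lesssim(\eta^{-2}+(R/\eta)^{4/3})\log(R/\eta)$ units and weights.

*Proof.* Assume $g\neq0$ and put $q=2k$. Let $\sigma$ be the continuous 1-periodic function equal to $v$ on $[0,1-1/q]$ and to $(q-1)(1-v)$ on $[1-1/q,1]$. For $u$ uniform on $\{j/(2q):0\le j<2q\}$ and every real $t$,
$$\mathbb E\,e(\sigma(t+u)-u)=(1-1/q)\,e(t).\tag{2}$$
Indeed, $e(\sigma(v)-v)$ equals $1$ on $[0,1-1/q)$ and $e(-qv)$ on $[1-1/q,1)$. Exactly two of the points $t+u$ fall in the second interval modulo one. They differ by $1/(2q)$, so their contributions cancel.

The first cosine coefficient of $\tau$ is $-2/\pi^2$. Therefore
$$\phi(t)=-\pi^2\int_0^1\tau(t-w)\phi(w)\,dw.\tag{3}$$

Draw $\nu$ with probability $|r_\nu|/|r|_1$. Independently, draw $u_1,\dots,u_k$ as in (2) and $w$ uniformly in $[0,1]$. With $\gamma=(1-1/q)^k\ge\frac12$, set
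$$\Theta(y)=\sum_i\big(\sigma(\nu_iy_i+u_i)-u_i\big)-w,\qquad G(y)=-\frac{\pi^2|r|_1}{\gamma}\operatorname{sgn}(r_\nu)\,\phi(w)\,\tau(\Theta(y)).$$
By (2) and (3), $\mathbb EG=g$. Moreover $|G|\le\pi^2$, and $G$ is $O(k^2R)$-Lipschitz for the maximum norm. Apply Hoeffding's inequality and a union bound on a grid of spacing $\eta/(k^2R)$. It follows that some average of $n'\lesssim\eta^{-2}\log(R/\eta)$ samples is uniformly within $O(\eta)$ of $g$.

These samples involve at most $k\min(2qR,n')$ distinct functions $\sigma(\nu_iy_i+u_i)$, each with $O(R)$ linear pieces. Layers 1 and 2 compute each of them once. Layer 3 forms the $n'$ phases $\Theta$. As $|\Theta|\le k+1$, layer 4 computes each $\tau(\Theta)$ with $O(k)$ units. The total size is
$$\lesssim n'+\min(R^2,Rn')\le n'+R^{4/3}n'^{2/3}.\qquad∎$$

**Proposition 14.** Let $k\ge5$, $f\in\mathcal F^1$, $0<\varepsilon\le\frac14$ and $J=\log(1/\varepsilon)$. Some circuit approximates $f$ within $\varepsilon$, using $\lesssim\varepsilon^{-2k/(k+2)}/J$ weights and $\lesssim\varepsilon^{-(2k+4)/(k+5)}J^4$ ReLU units. Its parameters are at most $(k/\varepsilon)^C$.

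*Proof.* Use $n$, $R_0$ and $m_R$ from (1) with $s=1$, and put
$$R_1=\varepsilon^{-3/(k+5)}\ge R_0,\qquad N_0=\varepsilon^{-(2k+4)/(k+5)}.$$
Then
$$R_1^{(k+1)/2}\varepsilon^{-1/2}=(R_1\varepsilon)^{-2}=N_0\ge\varepsilon^{-4/3}.\tag{4}$$

Discard the terms with $R>1/\varepsilon$ in Lemma 8. At most $J$ terms remain; for these put $\eta_R=R\varepsilon/J$. If $R\le R_1$, use Lemma 12 with $m=m_R$ and $t=\log R_0$. If $R>R_1$, use Lemma 13. By (1) and $\sum\eta_R/R\le\varepsilon$, the total error is $\lesssim\varepsilon$.

By (4), each term needs $\lesssim J^3N_0$ ReLU units. By (1), the total number of weights is
$$\lesssim J^4N_0+n/\log R_0\lesssim J^4N_0+n/J .$$
Finally, $N_0/n=\varepsilon^\zeta$ with
$$\zeta=\frac{2(k-4)}{(k+2)(k+5)}\ge\frac1{7k}.$$
Hence $J^5\varepsilon^\zeta\le(35k)^5$, and so $J^4N_0\lesssim n/J$. Replacing $\varepsilon$ by $\varepsilon/(Ck^C)$ gives the stated error and sizes. All frequencies, knots and slopes used are polynomially bounded in $k/\varepsilon$. ∎

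## 5. Proof of Theorem 2

A rectangle with a side of length at most $2\varepsilon$ lies in one tube of width $\varepsilon$, and we ignore it. For each other rectangle $Q=\prod[a_j,b_j]$, we construct a network $\tilde f$ within $\varepsilon/2$ of its boundary function $f$. Mapping the domain of $f$ onto the unit cube changes parameter bounds by a factor polynomial in $d\rho/\varepsilon$.

For (a), first approximate $f$ within $\varepsilon/4$ by a shallow sum with at most $Cd^Cn$ terms and parameters at most $(dB\rho/\varepsilon)^C$. For class (A) this is possible by definition. For class (F) it follows from Lemma 8(i) and Proposition 10. Pad the sum to at least $n$ terms and apply Theorem 1 with error $\varepsilon/4$.

For (b), use Lemma 8(i) and Proposition 14 with error $\varepsilon/(CB)$. Realize the circuit at depth four or at depth two.

In either case, pad all the networks $\tilde f$ to a common depth $L$. For each $Q$ put
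$$G(x)=\frac2\varepsilon\big(\tilde f(x^{(i)})-\theta x_i\big),\qquad\delta(x)=\sum_j\big[\varrho(a_j+\varepsilon-x_j)+\varrho(x_j-b_j+\varepsilon)\big].$$
Here $\delta$ is the $\ell^1$ distance to $Q'=\prod[a_j+\varepsilon,b_j-\varepsilon]$. Let $\Gamma=\operatorname{Lip}(G)+\varepsilon^{-1}\sup_Q|G|$, with the Lipschitz constant taken on $\mathbb R^d$ for the $\ell^1$ norm. Define
$$\Phi_Q=\operatorname{clip}(G-\Gamma\delta).$$

Outside the interior of $Q$ we have $\delta\ge\varepsilon$. There $G\le\sup_Q|G|+\operatorname{Lip}(G)\,\delta\le\Gamma\delta$, so $\Phi_Q=0$. On $Q'$ we have $\Phi_Q=1_\Omega$ wherever $|f(x^{(i)})-\theta x_i|>\varepsilon$. The set $Q\setminus Q'$ lies in $2d$ tubes of width $\varepsilon$. Since the rectangles have disjoint interiors, $\Phi=\sum_Q\Phi_Q$ is $\varepsilon$-accurate.

This construction adds one hidden layer and $O(dL)$ neurons per rectangle. It multiplies the number of weights by a constant and adds $O(dL)$ weights per rectangle.

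The number $\Gamma$ occurs in only one layer. Multiplying layer norms shows that $\Gamma\le(dB\rho/\varepsilon)^C$ in case (b), and that $\log\Gamma=\tilde O(\ell)$ in case (a). In case (a), rescaling therefore brings all parameters down to $2$ at cost $\tilde O(\ell)$. ∎

## 6. Lower bounds

Let $\Pi(m)$ be the largest number of labelings of $m$ points by functions $1_{\Phi>1/2}$ with $\Phi\in\mathcal N(W,L)$, where $1\le L\le W$. The argument of [BMM] gives
$$\log\Pi(m)\le CWL\log(2dWm).\tag{5}$$

We recall it, since the architecture is not fixed here. Delete all neurons without a nonzero incoming parameter. At most $W$ neurons remain, so there are at most $(2dW)^{CW}$ choices of graph. Fix one. Once the signs in the preceding layers are fixed at all $m$ points, the preactivations in the next layer are at most $Wm$ polynomials of degree at most $L+1$ in $W$ variables. Any $q$ such polynomials have at most $(Cq(L+1))^W$ sign patterns [PR]. Multiplying over the at most $L+1$ layers proves (5).

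**A hard family.** In this section, constants may depend on $d$ and $s$. Fix $\varphi\in C_c^\infty((0,1)^k)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[\frac14,\frac34]^k$. For $n=r^k$ with $r\in\mathbb N$, and $\omega\in\{0,1\}^n$, put
$$f_\omega(y)=\varepsilon\sum_{j\in\{0,\dots,r-1\}^k}\omega_j\varphi(ry-j),\qquad\Omega_\omega=\{x\in[0,1]^d:x_d\le f_\omega(x^{(d)})\}.$$
The supports are disjoint, so Plancherel's theorem gives $\|(1+|\xi|/r)^p\hat f_\omega\|_2\le C_p\varepsilon$ for every $p$. Using Cauchy–Schwarz for the first bound, we obtain
$$\int(1+|\xi|)^s|\hat f_\omega|\le C\varepsilon n^{1/2+s/k},\qquad\|f_\omega\|_{H^{(k+3)/2}}\le C\varepsilon n^{1/2+3/(2k)}.\tag{6}$$

Take $\varepsilon=cn^{-\beta}$ with $c$ small. In case (F), the first bound shows that $\Omega_\omega\in\mathcal C_F$.

In case (A), where $k\ge2$, we use the following consequence of [MSX, Theorem 1] and [S2, Theorem 3]. If $\|f\|_{H^{(k+3)/2}}\le V$, then for each $N'$ some sum $\sum_{i\le N'}a_i\varrho(w_i\cdot y+b_i)$, with $|w_i|,|b_i|\le1$ and $\sum|a_i|\le CV$, approximates $f$ on the cube within $CVN'^{-1/2-3/(2k)}$.

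Here $V\le Cc\,n^{3/(2k)}$. For $N\le2n$, the zero network approximates $f_\omega$ within $\sqrt{k/N}$. For $N>2n$, take $N'=\lfloor N/2\rfloor\ge n$. If $c$ is small, the error is at most $N^{-1/2}$ and $\sum|a_i|\le n$. Splitting neuron $i$ into $\lceil|a_i|\rceil$ copies leaves at most $N$ neurons, with all parameters bounded by one. Thus $\Omega_\omega\in\mathcal C_A$.

*Proof of Theorem 3.* On the box $E_j=r^{-1}(j+[\frac14,\frac34]^k)\times(0,\varepsilon]$ we have $1_{\Omega_\omega}=\omega_j$. Its measure is $\mu_\alpha(E_j)=2^{-k}\varepsilon^\alpha/n$.

Suppose that every $\Omega_\omega$ has a network with misclassification probability at most $2^{-k}\varepsilon^\alpha/8$. Draw one point from $\mu_\alpha(\cdot\mid E_j)$ for each $j$. For each $\omega$, the expected number of misclassified points is at most $n/8$. By averaging and Markov's inequality, there is a choice of points for which at least half of the $\omega$ have at most $n/4$ errors.

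A Hamming ball of radius $n/4$ has at most $2^ne^{-n/8}$ elements. Therefore $\Pi(n)\ge e^{n/8}/2$. This contradicts (5) when $n$ is the least $k$th power above $C_1WL\log W$ and $C_1=C_1(d)$ is large. For that $n$, some $\Omega_\omega$ forces error at least $2^{-k}\varepsilon^\alpha/8\ge c_d(WL\log W)^{-\alpha\beta}$. ∎

*Proof of Corollary 4.* The lower bounds in parts 1 and 2 follow from Theorem 3. For part 3, take $\varepsilon=cn^{-1/2-s/k}$, so that $f_\omega\in\mathcal F^s$ by (6). Approximations to all $f_\omega$ with uniform error below $\varepsilon/2$ would, after scaling the output, shatter the $n$ cell centres. This contradicts (5) for the same choice of $n$.

For the upper bounds, let $\lambda=(\log W)^C$ dominate $M$ times the factors hidden in $\tilde O$ for $n\le W^2$. If $L\ge\lambda$, take $\ell=L/\lambda$ and $n=WL/\lambda^2$. Then $\ell\le\sqrt n$. Apply Theorem 2(a) for part 1, and Proposition 10 with Theorem 1 for part 3.

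If $L<\lambda$, the factor $L$ is itself polylogarithmic. Part 1 then follows from [CPV, Theorem 3.7] for $\mathcal C_A$, and from Theorem 2(b) for $\mathcal C_F$. Part 2 follows from Theorem 2(b) with $n$ a small multiple of $W\log W$. ∎

## 7. Proof of Theorem 5

The logarithm saved in Theorem 2(b) cancels the one in (5). Nagler [N] obtained a similar cancellation for Hölder regression by a different construction.

*Upper bound.* Let $\mathcal R$ and $\hat{\mathcal R}$ denote the true and empirical risks. The relative Vapnik–Chervonenkis inequality [BBL, Theorem 5.1] implies that, with probability at least $1-\delta$, every classifier $h$ in the class satisfies
$$\mathcal R(h)\le2\hat{\mathcal R}(h)+4\,\frac{\log\Pi(2m)+\log(4/\delta)}m .$$
For any fixed $h_0$ in the class, $\hat{\mathcal R}(\hat h)\le\hat{\mathcal R}(h_0)$. Integrating the tail and using (5) gives
$$\mathbb E\,\mathcal R(\hat h)\le2\mathcal R(h_0)+CW\log(2dWm)/m .$$

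Take $\varepsilon=\frac14m^{-\beta/(1+\alpha\beta)}$. Let $h_0$ come from the depth-five network of Theorem 2(b), and let $W=\lceil Cd^CMn/\log n\rceil$. Here $n=(4B)^{1/\beta}m^{1/(1+\alpha\beta)}$, so
$$W\le Cd^CMB^2\,\frac{m^{1/(1+\alpha\beta)}}{\log(2m)},\qquad\log(2dWm)\le C\log(dBM)\log(2m).$$
Also $\mathcal R(h_0)\le(2d+1)AM\varepsilon^\alpha$. Both terms therefore have the claimed size.

*Lower bound.* Use the family $\Omega_\omega$ with $\omega$ uniformly distributed and $n$ the least $k$th power above $(2m)^{1/(1+\alpha\beta)}$. The bit $\omega_j$ affects labels only in $r^{-1}(j+[0,1]^k)\times[0,\varepsilon]$. This set has measure $\varepsilon^\alpha/n\le1/(2m)$, so with probability at least $\frac12$ it contains no sample. On that event $\omega_j$ is uniform given the data. Hence every estimator has expected error at least $\mu_\alpha(E_j)/4$ on $E_j$. Summing over $j$ gives
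$$2^{-k-2}\varepsilon^\alpha\ge c_d\,m^{-\alpha\beta/(1+\alpha\beta)}.\qquad∎$$

**Margin conditions.** In the setting of [GP2], the boundary is a single graph of class (F) in $[0,1]^d$, and its $\varepsilon$-neighbourhood has measure $O(\varepsilon^\gamma)$. On the cube, the network $\operatorname{clip}(G)$ from Section 5 is wrong only in that neighbourhood. The same proof, with $\gamma$ in place of $\alpha$, gives risk $O(m^{-\gamma\beta/(1+\gamma\beta)})$ for $d\ge6$. For $\gamma\ge1$ this matches the lower bound of [GP2] up to a constant.
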